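# Computability of Data Word Functions over Arbitrary Data Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For register transducers on infinite words whose data are compared for equality, Exibard, Filiot and Reynier proved that functionality and continuity are PSpace-complete, and that continuity coincides with computability. These results were later extended to a class of oligomorphic domains and to $(\mathbb N,<)$. We characterise the data domains over which the problems are decidable. Over every relational structure with equality, functionality is polynomial-time equivalent to emptiness of register automata. Continuity is polynomial-time equivalent to asking whether the language of one register automaton avoids the topological closure of the language of another. Emptiness cannot replace this second problem: we construct a domain over which emptiness is in PSpace, while continuity and computability are undecidable. As an application, all these problems are PSpace-complete over strings with the prefix order and length comparison.

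## 1 Introduction

**Context.** A non-deterministic transducer on infinite words may specify a function that no program computes, because a single output letter may depend on the whole input. Before implementing such a specification, one has to know whether it defines a function, and whether that function is computable. Exibard, Filiot and Reynier [7] solved both questions for non-deterministic register transducers (NRT), which store data from an infinite set and compare them for equality. Their main theorem says that a function defined by an NRT is computable exactly when it is continuous, and that deciding this is PSpace-complete.

**Richer Data Domains.** Data often carry more structure than equality. Exibard, Filiot, Lhote and Reynier [8] extended the theorem to transducers that may guess data. They obtained decidability over oligomorphic domains with a decidable first-order theory, and PSpace-completeness over many of these and over $(\mathbb N,<)$. Their proofs use the structure of the domain to find small witnesses.

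The weakest conceivable hypothesis on a domain is that emptiness of register automata is decidable over it. It is not clear that this suffices even for functionality. Two runs may write the same output position at distant times, so comparing them seems to require an unbounded counter, and a general domain offers no pumping argument to bound it.

**Contributions.** Our transducers may guess data and take internal transitions, so they include those of [7,8]. The *adherence problem* asks, given register automata $A$ and $B$, whether $L(A)\cap\overline{L(B)}=\varnothing$, where the bar denotes topological closure. We prove the following.

1. Over every data domain, functionality of NRT is polynomial-time equivalent to emptiness. So is equality of two NRT functions on their common domain (Theorem 6).
2. Over every data domain, continuity of NRT functions is polynomial-time equivalent to adherence (Theorem 8).
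3. When all data are available as constants, computability is decidable if and only if adherence is. It then coincides with continuity (Corollary 9).
4. Functionality, continuity and computability are PSpace-complete over binary strings with the prefix order and length comparison, a domain which is not oligomorphic (Theorem 11).
5. There is a computable partial order over which emptiness and functionality are PSpace-complete, but continuity and computability are undecidable (Theorem 13).

Thus the weakest hypothesis suffices for functionality, and does not suffice for continuity. Items 1 and 2 assume no symmetry and no effectiveness of the domain. Items 1, 4 and 5 also hold for transducers without guessing or internal transitions. In item 2, the automata produced by the reduction use both features.

**Related Work.** Over finite alphabets, continuity of rational functions was decided by Prieur [11], and its link with computability is due to Dave, Filiot, Krishna and Lhote [3]. Theorem 7 below, which derives computability from continuity, is the argument of [3,7,8]; we include it for completeness. The paper [8] also treats uniform continuity, which we do not consider.

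Comparing two runs through their delay in the square of a transducer is classical [2], as is the special role of states from which the output is constant [1]. Our main step is to remove the counter that holds the delay. It uses the parity proof of the mountain climbing theorem [9,12]. In Section 5 we use the bound of [8] for $(\mathbb N,<)$, the encoding of strings of Demri and Deters [4], and graphs of local comparisons in the style of Demri and D'Souza [5].

**Outline.** Section 2 fixes the model. Section 3 eliminates the counter and treats functionality. Section 4 treats continuity and computability, and Section 5 studies the two particular domains.

## 2 Data Words and Register Transducers

We write $|u|$ for the length of a word, $u[i]$ for its $i$th letter, and $u\preceq v$ if $u$ is a prefix of $v$. The longest common prefix of $u$ and $v$ is $u\wedge v$. Infinite words $x_n$ *converge* to $x$ if $|x_n\wedge x|\to\infty$, and $\overline L$ is the set of limits of sequences in $L$.

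**Data Domains.** A *data domain* $\mathcal D$ is a set equipped with relations, including equality, and constants, including a distinguished one $\mathsf d_0$. Relation and constant symbols are finite strings. The domain is *named* if its elements form a decidable set of strings, each of which is a constant denoting itself. A *data word* is an element of $(\Sigma\times\mathcal D)^\omega$, where $\Sigma$ is a finite set of labels. A label $\sigma$ used as a letter stands for $(\sigma,\mathsf d_0)$.

### 2.1 Register Transducers

**Definition 1.** An NRT over $\mathcal D$, with input labels $\Sigma$ and output labels $\Gamma$, consists of a finite set of states, an initial state $i_0$, a set $F$ of accepting states, a finite set $R$ of registers, and finitely many transitions of two kinds.

- A *reading transition* $q\xrightarrow{\sigma,\phi\mid o}q'$ has a label $\sigma\in\Sigma$, a quantifier-free guard $\phi(R,\star,R')$, and an output $o\in(\Gamma\times R)^*$.
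- An *internal transition* $q\xrightarrow{\phi}q'$ has a quantifier-free guard $\phi(R,R')$.

A configuration is a pair $(q,\tau)$ with $\tau:R\to\mathcal D$. A reading transition leads from $(q,\tau)$ to $(q',\tau')$ on $(\sigma,d)$ if $\phi(\tau,d,\tau')$ holds. It writes the word $\tau'(o)$ obtained by evaluating the registers in $o$. An internal transition requires $\phi(\tau,\tau')$, and neither reads nor writes.

A run is *final* if it visits $F$ infinitely often and has infinite input and output. It is *accepting* if moreover it starts in $(i_0,\tau_0)$, where $\tau_0$ is constantly $\mathsf d_0$. The transducer is *functional* if accepting runs with the same input have the same output. It then defines a partial function.

An NRT is *basic* if it has no internal transition and each transition prescribes, for every register, either to keep its value or to store $\star$. This is the model of [7], with guards over $\mathcal D$.

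### 2.2 Technical Properties of Register Automata

A non-deterministic register automaton (NRA) is defined in the same way, without outputs. We freely use products, conjunctions of Büchi conditions, and tuples read as consecutive letters, all at polynomial cost. Emptiness is the special case of adherence in which $B$ accepts every word. Its complexity does not depend on the variant of the model.

**Lemma 1.** *Emptiness of NRA reduces in polynomial time to emptiness of basic NRA over the same domain.*

*Proof.* The basic automaton receives a run as its input. To simulate a transition, it reads the value of $\star$ and the new register values into spare registers. It checks the guard while reading one more letter, and then exchanges the roles of the two sets of registers. A second Büchi condition requires infinitely many simulated reading transitions. ∎

## 3 Functionality and Equivalence of NRT

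We first solve a problem on graphs in which data play no role. The solution is used again in Section 4.

### 3.1 Output Graphs

An *output graph* over an alphabet $\Omega$ is a directed multigraph, possibly infinite, with a target $t$ and a source $s$ that has no incoming edge. Each edge $e$ has a weight $w(e)\in\{-1,0,1\}$, and edges of non-zero weight carry a letter of $\Omega$.

For a finite path $\pi$, let $o_1(\pi)$ be the word on its edges of weight $1$, and $o_2(\pi)$ the word on its edges of weight $-1$. Its total weight is then $w(\pi)=|o_1(\pi)|-|o_2(\pi)|$. Paths may repeat vertices. The graph is *solvable* if there are $y_1,y_2\in\Omega^\omega$ such that
$$o_1(\pi)\,y_1=o_2(\pi)\,y_2\qquad\text{for every path $\pi$ from $s$ to $t$.}\tag{1}$$

A *program* has a non-deterministic finite control and finitely many vertex and letter variables, initially arbitrary. Its instructions are:

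- give an arbitrary value to a variable;
- assert $p=q$, $p=s$ or $p=t$, for vertex variables $p,q$;
- assert $\lambda\ne\lambda'$, for letter variables $\lambda,\lambda'$;
- (*query*) assert that some edge of a given weight goes from $p$ to $q$ and, if that weight is non-zero, carries the letter $\lambda$.

It accepts a graph if some finite computation, with all assertions true, reaches an accepting control state. A program can copy vertex variables and walk along paths, but it has no counter.

**Proposition 2.** *There is a program $P$ with the following properties, for every output graph $G$.*

*(a) If $P$ accepts $G$, then $G$ is not solvable.*

*(b) Let $\pi=e_1\cdots e_m$ be a path from $s$ to $t$ such that $o_1(\pi)[i]$ and $o_2(\pi)[i]$ exist and differ. Then $P$ has an accepting computation whose queries are witnessed by edges of $\pi$. Its sequence of instructions, and the index in $\pi$ of each witness, depend only on $i$ and on $w(e_1),\dots,w(e_m)$.*

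Call a vertex *rigid* if it is reachable from $s$ and all paths from $s$ to it have the same weight. The proof has two parts. At a rigid vertex, a program can count out this weight. At a reachable vertex which is not rigid, solvability forces all continuations to produce the same outputs. The program does not know where rigidity is lost, so it performs a test at every edge of a path, and one of these tests will be sound.

### 3.2 Counting without a Counter

**Lemma 3.** *Let $h:\{0,\dots,m\}\to\mathbb Z$ change by at most $1$ between consecutive points. Assume $h(0)<h(m)$, and $h(0)<h(j)<h(m)$ for $0<j<m$. Consider the pairs $(i,j)$ with $h(j)=h(i)+1$, two distinct pairs being adjacent if they differ by at most $1$ in each coordinate. Then $(0,1)$ is connected to $(m-1,m)$.*

*Proof.* If $h(m)=h(0)+1$, then $m=1$ and there is nothing to prove. Assume $h(m)\ge h(0)+2$. One coordinate can cross an interval on which $h$ is constant while the other waits. We may therefore contract these intervals and assume that $h$ always changes by $\pm1$.

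Let $u(i)$ and $d(i)$ be the numbers of higher and lower neighbours of $i$. The degree of $(i,j)$ is $u(i)u(j)+d(i)d(j)$. At interior points $u+d=2$, so this degree is even when $i$ and $j$ are interior.

The remaining pairs have the form $(0,j)$ or $(i,m)$, with the other coordinate interior. The degree of $(0,j)$ is $u(j)$. The only point lower than $j$ is $0$, so this degree is $1$ if $j=1$, and $2$ otherwise. Symmetrically, $(i,m)$ has odd degree exactly when $i=m-1$. Thus $(0,1)$ and $(m-1,m)$ are the only vertices of odd degree in a finite graph, and they lie in the same component. ∎

The next subroutine chooses a sign and emits *ticks*. The *value* of a successful execution is the number of ticks, with that sign. The caller resumes control at each tick, so it can perform one action per tick without storing their number. A *line* is an output graph consisting of one simple path from $s$ to $t$.

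**Lemma 4.** *There is a subroutine $\mathsf{Count}(c)$, which compares no letters, such that:*

*(a) if $c$ is rigid, the value of every successful execution is the weight of the paths from $s$ to $c$;*

*(b) on a line, it has a successful execution for every vertex $c$.*

*Proof.* Let $G_c$ be the union of the paths from $s$ to $c$. A program can certify that an edge belongs to $G_c$, by walking from $s$ to the edge and from the edge to $c$. A *step of value $v$* from $p$ to $q$ is an edge of $G_c$ from $p$ to $q$ of weight $v$, or an edge of $G_c$ from $q$ to $p$ of weight $-v$. Staying in place is a step of value $0$. Define three subroutines.

- $\mathsf{Up}(p,q)$. Guess $p',q'$ with a step of value $1$ from $p'$ to $q'$. Repeatedly move $p'$ and $q'$ by steps of equal value. Finally assert $(p',q')=(p,q)$.
- $\mathsf{Level}(p,q)$. Start with $(p',q')=(p,q)$, and repeatedly move $p'$ by a step. After a step of value $1$, replace $q'$ by some $q''$ for which $\mathsf{Up}(q',q'')$ succeeds. After a step of value $-1$, do the same with $\mathsf{Up}(q'',q')$. Finally assert $p'=q'$.
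- $\mathsf{Count}(c)$. Guess $z$, run $\mathsf{Level}(s,z)$, and choose a sign. Repeatedly emit a tick and replace $z$ by some $z'$, checking $\mathsf{Up}(z,z')$ if the sign is positive and $\mathsf{Up}(z',z)$ otherwise. Finally run $\mathsf{Level}(c,z)$.

There is no recursion, so finitely many variables suffice.

(a) If $c$ is rigid, all paths from $s$ to a vertex $p$ of $G_c$ have the same weight $h(p)$, since they can be extended to $c$ by one fixed path. A step of value $v$ changes $h$ by $v$. Hence success of $\mathsf{Up}(p,q)$ implies $h(q)=h(p)+1$, and success of $\mathsf{Level}(p,q)$ implies $h(q)=h(p)$. The value of $\mathsf{Count}(c)$ is therefore $h(c)-h(s)=h(c)$.

(b) On a line, $c$ is rigid and $G_c$ is an initial segment. Let $\mu$ and $\nu$ be the minimum and maximum of $h$ on $G_c$. We claim that there are vertices $z_\mu,\dots,z_\nu$ such that $h(z_j)=j$ and each $\mathsf{Up}(z_j,z_{j+1})$ can succeed.

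This is trivial if $\mu=\nu$. Otherwise, take a shortest segment of $G_c$ joining a minimum to a maximum, and number its vertices $0,\dots,m$ starting from the minimum. Lemma 3 applies to it. Every prefix of the resulting walk is an execution of $\mathsf{Up}$, and the first coordinate of the walk visits all of $0,\dots,m-1$. So for each $p\ne m$ in the segment, $\mathsf{Up}(p,q)$ can succeed for some $q$ in the segment. Iterating from $z_\mu=0$ proves the claim.

For every $p$ in $G_c$, the call $\mathsf{Level}(p,z_{h(p)})$ can now succeed: move $p'$ to $z_\mu$ while maintaining $q'=z_{h(p')}$. Thus $\mathsf{Count}(c)$ succeeds by going from $z_0$ to $z_{h(c)}$. ∎

### 3.3 Detecting a Mismatch

**Lemma 5.** *Suppose that $(y_1,y_2)$ satisfies (1), and that $c$ is reachable but not rigid. Then the pair $(o_1(\pi)y_1,\ o_2(\pi)y_2)$ is the same for all paths $\pi$ from $c$ to $t$.*

*Proof.* Let $(X_1,X_2)$ and $(X_1',X_2')$ be two such pairs. For every path $\alpha$ from $s$ to $c$,
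$$o_1(\alpha)X_1=o_2(\alpha)X_2\qquad\text{and}\qquad o_1(\alpha)X_1'=o_2(\alpha)X_2'.$$
If the pairs differ, they therefore differ in both components. Computing the longest common prefix of the two displayed words in two ways gives
$$w(\alpha)=|X_2\wedge X_2'|-|X_1\wedge X_1'|.$$
The right-hand side does not depend on $\alpha$, so $c$ is rigid, a contradiction. ∎

*Proof of Proposition 2.* We use two tests.

The test $\mathsf{One}(c)$ follows a single path $\pi$ from $c$ to $t$, in parallel with an execution of $\mathsf{Count}(c)$ of value $n$. It asserts
$$o_1(\pi)[i_1]\ne o_2(\pi)[i_2],\qquad\text{where } i_2-i_1=n\text{ and }\min(i_1,i_2)=1.$$
To do so, it stores the first letter on one side. On the other side, it skips one letter per tick and stores the next.

The test $\mathsf{Two}(e)$, for an edge $e$ from $c$ to $c'$, follows two independent paths $\pi_1,\pi_2$ from $c'$ to $t$, again with an execution of $\mathsf{Count}(c)$ of value $n$. It asserts
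$$o_1(\pi_1)[i_1]\ne o_2(\pi_2)[i_2]\qquad\text{for some $i_1,i_2$ with } i_2-i_1=n+w(e).$$
Adding $w(e)$ amounts to inserting or dropping at most one tick. The test skips one letter per tick on the appropriate path, then skips letters on both paths in lockstep, and compares the next two.

The program $P$ guesses a path $e_1\cdots e_\ell$ from $s$, edge by edge, and runs $\mathsf{Two}(e_j)$ for **every** $j$. It then runs $\mathsf{One}$ at the last vertex and accepts.

(a) Suppose that $P$ accepts and that (1) holds. If the last vertex is rigid, then $n=w(e_1\cdots e_\ell)$ in the test $\mathsf{One}$, by Lemma 4. The two letters compared occupy the same position in the two outputs of $e_1\cdots e_\ell\pi$, which contradicts (1).

Otherwise, since $s$ is rigid, some $e_j$ leads from a rigid vertex to a non-rigid one. Put $\alpha=e_1\cdots e_j$. In $\mathsf{Two}(e_j)$ we have $i_2-i_1=w(\alpha)$, by Lemma 4. By (1) and Lemma 5,
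$$o_1(\alpha)\,o_1(\pi_1)\,y_1=o_2(\alpha)\,o_2(\pi_1)\,y_2=o_2(\alpha)\,o_2(\pi_2)\,y_2 .$$
The two letters compared occupy the same position in this word, again a contradiction.

(b) First work on the line with the same weights as $\pi$ and pairwise distinct letters. Let $\ell$ be maximal such that both outputs of the first $\ell$ edges have length less than $i$. One of them has length exactly $i-1$. By Lemma 4, each $\mathsf{Two}(e_j)$ with $j\le\ell$, and the final $\mathsf{One}$, can succeed by comparing the two letters at output position $i$.

Fix such a computation, and map the vertices, edges and letters of the line to those of $\pi$. Equalities and queries remain true. So does the only disequality asserted, by hypothesis. ∎

### 3.4 Functionality and Equivalence

Let $T$ be an NRT. To separate reading from writing, call *node* a triple $(q,\tau,o)$, where $(q,\tau)$ is a configuration and $o$ is empty or a suffix of the output of a transition. The initial node is $a_0=(i_0,\tau_0,\varepsilon)$. There are two kinds of moves.

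- A *reading move* from $(q,\tau,\varepsilon)$ to $(q',\tau',o)$ consists of finitely many internal transitions followed by a reading transition with output $o$, leading from $(q,\tau)$ to $(q',\tau')$. It writes nothing.
- A *writing move* goes from $(q,\tau,(\gamma,r)o)$ to $(q,\tau,o)$ and writes $(\gamma,\tau(r))$.

For a node $a=(q,\tau,o)$, write $a\xRightarrow{x\mid y}$ if some final run from $(q,\tau)$ has input $x$ and output $y'$, with $y=\tau(o)y'$.

For nodes $a,b$, the output graph $G(a,b)$ has as vertices all pairs of nodes and a new source $s$. Its target is $(a,b)$. Its edges are:

- an edge of weight $0$ from $s$ to $(a_0,a_0)$;
- a *joint edge* of weight $0$ for each pair of reading moves on the same letter;
- an edge of weight $1$ (resp. $-1$) for each writing move of the first (resp. second) component, carrying the letter written.

An NRA of polynomial size can store $a,b$ and simulate $P$ on $G(a,b)$ by internal transitions. Indeed, $P$ has a fixed number of variables, and each needs $O(|R|+1)$ registers and one of polynomially many control values. A joint edge is checked by guessing its letter and simulating the two moves in working registers. All other instructions use only guesses, equalities and disequalities.

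**Theorem 6.** *Over every data domain, the following problems are equivalent under polynomial-time many-one reductions:*

1. *emptiness of NRA;*
2. *functionality of NRT;*
3. *equality of two functions defined by NRT on the intersection of their domains.*

*The same holds for basic machines.*

*Proof.* Given $T$, let $A_T$ guess nodes $a,b$ and simulate an accepting computation of $P$ on $G(a,b)$. It then accepts its input $x$ if $a\xRightarrow{x\mid y_1}$ and $b\xRightarrow{x\mid y_2}$ for some $y_1,y_2$. We claim that $T$ is functional if and only if $L(A_T)=\varnothing$.

Suppose that $T$ is functional and that $A_T$ accepts $x$. If the joint edges of a path $\pi$ from $s$ to $(a,b)$ read $u$, then $o_1(\pi)y_1$ and $o_2(\pi)y_2$ are both outputs of $T$ on $ux$. Hence $G(a,b)$ is solvable, which contradicts Proposition 2(a).

Conversely, suppose that two accepting runs on the same input have outputs differing at position $i$. Cut them after a common input prefix on which both have written at least $i$ letters, at nodes $a$ and $b$. This gives a path to which Proposition 2(b) applies, and $A_T$ accepts the remaining input.

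So problem 2 reduces to problem 1. Problem 3 reduces to problem 2 by taking the union of the two transducers. Finally, $L(A)$ is empty if and only if two distinct constant functions agree on $L(A)$. The last two reductions preserve basic machines, and Lemma 1 handles the first. ∎

**Example 1.** Consider $\mathbb Q^*$ with the prefix order, the lexicographic order and constants. Kartzow and Weidner [10] proved that emptiness is in PSpace for Büchi automata whose transitions are quantifier-free constraints between consecutive tuples over this domain. The runs of an NRA are described by such an automaton. Emptiness is PSpace-hard over any infinite domain, already with equality tests [6]. Functionality over this domain is therefore PSpace-complete.

## 4 Computability and Continuity

**Definition 2.** A partial function $f$ of data words is *continuous* if $f(x_n)\to f(x)$ whenever $x_n\to x$ and all these inputs lie in $\mathrm{dom}(f)$. Over a named domain, $f$ is *computable* if a deterministic Turing machine, given any $x\in\mathrm{dom}(f)$ on its input tape, writes $f(x)$ letter by letter on a one-way output tape.

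**Theorem 7** (after [3,7,8]). *Over a named domain with decidable emptiness, a function defined by an NRT is computable if and only if it is continuous. A machine computing it can then be constructed.*

*Proof.* A machine writes each output prefix after reading finitely many letters, so computable functions are continuous.

Conversely, call a finite word $v$ *safe* for $u$ if $v\preceq f(x)$ for all $x\in\mathrm{dom}(f)$ extending $u$. An NRA with the data of $u$ and $v$ as constants recognises the inputs violating this condition, so safety is decidable.

Enumerate the output letters. At stage $j$, the machine has read a prefix $u$ of length $j$ and written a word $v$. If $v\gamma$ is safe for $u$ for some $\gamma$ among the first $j$ letters of the enumeration, it writes $\gamma$. On $x\in\mathrm{dom}(f)$, it only writes prefixes of $f(x)$. By continuity, every prefix of $f(x)$ is safe from some stage on, so the output grows forever. ∎

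**Remark 1.** Some hypothesis on the domain is needed. Over $\mathbb N$ with the successor relation, an NRT can guess whether a universal counter machine halts on the first datum, output its guess, and verify it by a finite or infinite simulation. This function is continuous and not computable.

We now turn to deciding continuity. A discontinuity involves infinitely many runs, which may guess different data from their first step on, and may postpone the offending output for longer and longer. We let the input of two automata record a computation of $P$. Convergence of inputs then forces all these runs to share one certificate.

**Theorem 8.** *Over every data domain, continuity of functions defined by NRT and adherence of NRA are equivalent under polynomial-time many-one reductions.*

*Proof.* Let $\dagger,\diamond,\#$ be new labels.

**From adherence to continuity.** Given $A,B$ and distinct output labels $\gamma_1,\gamma_2$, define
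$$f(x)=\gamma_1^\omega\ \text{ for }x\in L(A),\qquad f(u\dagger x)=\gamma_2^\omega\ \text{ for }ux\in L(B).$$
This function is defined by an NRT, which has no internal transition if $A$ and $B$ have none. It is locally constant at words containing $\dagger$. It is discontinuous at $x\in L(A)$ exactly when every prefix of $x$ extends to a word of $L(B)$, that is, when $x\in\overline{L(B)}$.

**From continuity to adherence.** Let $T$ define $f$. Besides $G(a,b)$, we use graphs $G(a,b,b',b'')$ which account for postponed output. Such a graph is obtained from $G(a,b)$ by adding a vertex $[c]$ for each node $c$, together with:

- an edge of weight $0$, the *bridge*, from $(a,b)$ to $[b']$;
- an edge of weight $-1$ from $[c]$ to $[c']$ for each writing move from $c$ to $c'$, carrying the letter written;
- an edge of weight $0$ from $[c]$ to $[c']$ whenever a possibly empty sequence of reading moves leads from $c$ to $c'$.

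Its target is $[b'']$. In both kinds of graphs, the *tag* of a joint edge is the letter it reads. Every other edge has tag $\diamond$.

Let $\langle a\rangle$ be a word of fixed length listing the components of the node $a$. The automaton $A$ accepts the words
$$\langle a\rangle\, z\,\#\,x$$
in which $z$ is any finite word of tags and $a\xRightarrow{x\mid y}$ for some $y$.

The automaton $B$ reads $\langle a\rangle$ and chooses one of two modes. In mode 1 it guesses $b$ and works on $G(a,b)$. In mode 2 it guesses $b,b',b''$ and works on $G(a,b,b',b'')$. It simulates an accepting computation of $P$, reading exactly one letter per instruction: the tag of the witnessing edge for a query, and $\diamond$ otherwise. It then reads $\#$, and accepts the following remaining inputs:

- in mode 1, the words $x$ with $b\xRightarrow{x\mid y}$ for some $y$;
- in mode 2, the words $v\dagger x$ such that reading moves on $v$ lead from $b$ to $b'$, and $b''\xRightarrow{x\mid y}$ for some $y$.

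The new edges are also checked by internal transitions, so both automata are constructible in polynomial time. We show that $f$ is discontinuous if and only if $L(A)$ meets $\overline{L(B)}$.

**A discontinuity gives an adherent word.** If $f$ is discontinuous, there are a position $i$ and inputs $x_n\to x$ in its domain with $f(x_n)[i]\ne f(x)[i]$ for all $n$. Take accepting runs $\rho$ on $x$ and $\rho_n$ on $x_n$, seen as sequences of moves.

Record for each move only whether it reads or writes. After passing to a subsequence, the records of the $\rho_n$ converge to a word $\kappa$. This word has infinitely many reads, because the number of consecutive writes is bounded.

Choose $\ell$ such that $\rho$ writes at least $i$ letters before its $(\ell+1)$st read, and such that $\kappa$ has, before its $(\ell+1)$st read, either at least $i$ writes or all its writes. Cut $\rho$ and $\rho_n$ just before that read, at nodes $a$ and $b_n$. For large $n$, the two prefixes form a path from $s$ to $(a,b_n)$ whose weights and tags do not depend on $n$. Write $x=ux'$ and $x_n=ux_n'$ with $|u|=\ell$. There are two cases.

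(i) The word $\kappa$ has at least $i$ writes. Then the two outputs of each path differ at position $i$. By Proposition 2(b), there are accepting computations of $P$ during which $B$ reads the same word $z$ for all large $n$. So $B$ accepts $\langle a\rangle z\# x_n'$ in mode 1.

(ii) The word $\kappa$ has $m<i$ writes. From $b_n$, the run $\rho_n$ reads a word $v_n$ and reaches a node $b_n'$ from which it next writes. By the choice of $\ell$, we have $|v_n|\to\infty$. Let $b_n''$ be the node just after its $i$th write, and $x_n''$ the input remaining at that point.

Extend the path by the bridge, and then by $i-m$ writing edges, with one edge of weight $0$ between consecutive ones. This gives a path to the target of $G(a,b_n,b_n',b_n'')$ whose outputs differ at position $i$. Its weights and tags again do not depend on $n$. So there is a single $z$ such that $B$ accepts $\langle a\rangle z\#v_n\dagger x_n''$ in mode 2 for all large $n$.

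In both cases, the accepted words converge to $\langle a\rangle z\#x'\in L(A)$.

**An adherent word gives a discontinuity.** Let $\xi_n\in L(B)$ converge to $\langle a\rangle z\#x\in L(A)$, where $a\xRightarrow{x\mid y}$. We may assume that every $\xi_n$ begins with $\langle a\rangle z\#$. An accepting run of $B$ on $\xi_n$ provides a graph $G_n$ and an accepting computation of $P$ on it, of length $|z|$. After passing to a subsequence, the mode and the sequence of instructions do not depend on $n$.

We assemble these computations in a single output graph $H$.

- Its vertices are the sequences $(p_n)_n$, where $p_n$ is a vertex of $G_n$. The source and target are the sequences of sources and targets.
- Its letters are sequences of output letters, two sequences being identified if they agree for all large $n$.
- Its edges are the sequences $(e_n)_n$ of edges having a common weight and a common tag. Such an edge has that weight and, if it is non-zero, carries the class of the sequence of letters.

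The program $P$ accepts $H$. Equalities of vertices hold in each coordinate, and letters that differ for every $n$ have different classes. The edges witnessing a given query have a common tag, because this tag is read at a fixed position of $z$. By Proposition 2(a), $H$ is not solvable.

Suppose nevertheless that $f$ is continuous. Let $y^n$ be the output of the final run simulated by $B$ on $\xi_n$, from $b_n$ in mode 1 or from $b_n''$ in mode 2. Define infinite words $Y_1,Y_2$ over the letters of $H$: the letter $Y_1[j]$ is the class of the constant sequence $y[j]$, and $Y_2[j]$ is the class of $(y^n[j])_n$.

Let $\pi$ be any path of $H$ from source to target. Its coordinates $\pi_n$ have the same tags, so their joint edges read the same word $u$. Following the two components of $\pi_n$, we obtain
$$o_1(\pi_n)\,y=f(ux),\qquad o_2(\pi_n)\,y^n=f(ux_n),$$
for the following words $x_n$. In mode 1, $x_n$ is the part of $\xi_n$ after $\#$. In mode 2, that part is $v_n\dagger x_n''$, and $x_n=v_nv_n'x_n''$, where $v_n'$ is a word read by the moves underlying $\pi_n$ after the bridge.

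In both modes $x_n\to x$; in mode 2 this holds because $x$ contains no $\dagger$. By continuity at $ux$, the two displayed words agree at any fixed position for all large $n$. This says that $o_1(\pi)Y_1=o_2(\pi)Y_2$. Hence $H$ is solvable, a contradiction. ∎

**Corollary 9.** *Over a named domain, computability of functions defined by NRT is decidable if and only if adherence is decidable. In that case it coincides with continuity.*

*Proof.* If adherence is decidable, so is emptiness, and Theorems 7 and 8 apply.

Suppose that computability is decidable. Apply the first reduction of Theorem 8 with $B$ accepting every word. The resulting function is constant, hence computable, if $L(A)=\varnothing$. Otherwise it is discontinuous, hence not computable. So emptiness is decidable. By Theorem 7, continuity is decidable, and by Theorem 8 so is adherence. ∎

## 5 Two Particular Data Domains

We use the following result of [8]: over $(\mathbb N,<,0)$, continuity is in PSpace for functional NRT with guessing and without internal transitions. The syntax of [8] has no finite labels, and its guards do not mention new register values. Neither difference matters. New values can be guessed one step ahead, and labels can be coded by blocks of zero and non-zero data, using for the output a non-zero datum read at the start.

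**Lemma 10.** *Over $(\mathbb N,<)$ with all constants, written in unary, adherence and emptiness are in PSpace.*

*Proof.* Let $N$ be the largest constant in $A$ and $B$, and represent $n$ by $(\min(n,N),\max(n-N,0))$. For inputs, the first component goes into the label. For registers, it is kept in additional registers used as bits, zero or non-zero. Thus we may assume that $0$ is the only constant.

We claim that, for some $K$, any two configurations joined by internal transitions are joined by at most $K$ of them. Otherwise, take a sequence of such pairs at strictly increasing distances. By Dickson's lemma, some pair and a later one have the same states and the same order type of their values together with $0$, and each gap between consecutive values is at least as large in the later pair. Some strictly increasing map $\mathbb N\to\mathbb N$ fixing $0$ then sends the earlier pair to the later one. This map preserves guards, so it cannot increase the distance, a contradiction.

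Introduce a padding letter, on which an automaton either idles or performs an internal transition, and require infinitely many other letters. This gives automata $A',B'$ without internal transitions. Erasing the padding maps $L(A')\cap\overline{L(B')}$ into $L(A)\cap\overline{L(B)}$. Conversely, inserting $2K$ padding letters before each letter preserves acceptance and convergence; the factor $2$ allows a visit to $F$ inside each internal segment. The value of $K$ is not needed to construct $A'$ and $B'$. We conclude by the first reduction of Theorem 8 and the result of [8]. ∎

### 5.1 Strings with the Prefix Order

Let $\mathcal W$ be the named domain $\{0,1\}^*$ with the relations $u\preceq v$ and $|u|\le|v|$.

**Theorem 11.** *Over $\mathcal W$, functionality, continuity and computability of NRT are PSpace-complete, and the last two properties coincide.*

*Proof.* The lower bounds follow from that for emptiness [6]. By Theorems 6, 7 and 8, it suffices to put adherence in PSpace. We reduce it to Lemma 10, using the encoding of [4].

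**Profiles.** The *profile* of a tuple $(u_1,\dots,u_m)$ of strings is the matrix $\ell_{ij}=|u_i\wedge u_j|$. Guards translate into comparisons between its entries. A symmetric matrix over $\mathbb N$ is a profile if and only if:

- $\ell_{ik}\ge\min(\ell_{ij},\ell_{jk})$ for all $i,j,k$;
- there are no $i,j,k$ with $\ell_{ij}=\ell_{jk}=\ell_{ik}<\min(\ell_{ii},\ell_{jj},\ell_{kk})$.

These conditions are clearly necessary. Under the first, the classes of the partial equivalences "$\ell_{ij}\ge n$", for $n\in\mathbb N$, form the levels of a finite rooted tree. Under the second, each node has at most two children. The tuples with this profile correspond to the embeddings of this tree in $\{0,1\}^*$ that preserve the root and the child relation.

Any two such embeddings differ by an automorphism of the binary tree. This gives an *extension property*: a tuple realising a principal submatrix of a profile extends to a tuple realising the whole profile.

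**The reduction.** Let $\bar c$ list the constants of $A$ and $B$, including $\mathsf d_0$. The *code* of a step of $A$ consists of its transition and the profile of $\bar c$, the old register values, the input datum if any, and the new register values.

By the extension property, a sequence of codes comes from a run exactly when its matrices are profiles, have the right entries on $\bar c$, satisfy the guards, and agree on the configurations shared by consecutive steps, taken together with $\bar c$. So an NRA $\hat A$ over $\mathbb N$, of polynomial size, accepts exactly the codes of accepting runs of $A$.

Similarly, an NRA $\hat B$ accepts the words $\mathrm{code}(\rho)\,\dagger^\omega$, where $\rho$ is a finite initial run of $A$ whose input is a prefix of a word of $L(B)$. While reading the code, it guesses larger profiles which also cover the registers of $B$. While reading $\dagger^\omega$, it guesses the profiles of the rest of a run of $B$.

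If $x\in L(A)\cap\overline{L(B)}$, the code of an accepting run on $x$ lies in $L(\hat A)\cap\overline{L(\hat B)}$.

Conversely, let $\xi$ lie in the latter set. Consider the finite initial runs of $A$ whose code is a prefix of $\xi$ and whose input extends to a word of $L(B)$. They form an infinite tree. It is finitely branching, because a code fixes the lengths of all strings involved. By König's lemma it has an infinite branch, which is an accepting run of $A$ on a word of $\overline{L(B)}$. ∎

### 5.2 A Domain with Undecidable Continuity

Let $M_0,M_1,\dots$ be a standard enumeration of Turing machines, run on the empty input. The named domain $\mathcal U$ consists of the triples $(e,j,n)\in\mathbb N^3$, written in unary, such that $n=0$ or $M_e$ has not halted within $j$ steps. It is partially ordered by
$$(e,j,n)<(e',j',n')\iff e=e'\ \text{ and }\ \bigl(j<j'\ \text{ or }\ (j=j'\text{ and }n>n')\bigr).$$

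Let $\omega^*$ be the order of the negative integers. Let $L_m$ consist of $m$ copies of $\omega^*$ followed by $\omega$, and let $L_\infty=\omega^*+\omega^*+\cdots$. The domain $\mathcal U$ is a disjoint union of chains $C_e$. The chain $C_e$ is isomorphic to some $L_m$ with $m$ finite if $M_e$ halts, and to $L_\infty$ otherwise. Every $L_m$ embeds in $L_\infty$, and every infinite increasing sequence in $L_\infty$ is unbounded.

The next lemma shows that a single run needs only boundedly many copies of $\omega^*$. We count $\mathsf d_0$ among the constants of every automaton.

**Lemma 12.** *Let $\rho$ be an accepting run of an NRA with $k$ registers over $\mathcal U$. Let $I$ be a final segment of some $C_e$ containing no constant of the automaton. If $I$ is replaced by a copy of $L_{k+2}$, the occurrences in $\rho$ of values of $I$ can be given new values in this copy so that all guards remain true.*

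*Proof.* A *slot* is a register of a configuration of $\rho$, or an input position. Each step involves the slots of its two configurations and its input slot, if any. Consider only slots with values in $I$. Group them into *classes*, by repeatedly identifying two slots that have equal values and are involved in a common step. An infinite class contains a register of every sufficiently late configuration, so at most $k$ classes are infinite.

Write $X\lhd Y$ if the classes $X,Y$ meet a common step and $X$ has the smaller value. A finite class has finitely many neighbours for $\lhd$. It suffices to map the classes to $L_{k+2}$ so that $\lhd$ is sent to $<$, since all comparisons within each step are then preserved.

Embed $I$ in $L_\infty$, and choose $\theta\in L_\infty$ above the values of all infinite classes. Call a class *low* if its value is at most $\theta$, and *high* otherwise.

**Low classes.** They contain no infinite $\lhd$-increasing sequence, so they have ordinal ranks
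$$\mathrm{rk}(X)=\sup\{\mathrm{rk}(Y)+1 : X\lhd Y,\ Y\text{ low}\}.$$
The ranks form an initial segment of the ordinals, and the rank of a finite class is zero or a successor. So at most $k$ limit ordinals occur, and all ranks are below $\omega\cdot(k+1)$. Reversing the order of ranks maps the low classes to $k+1$ consecutive copies of $\omega^*$.

**High classes.** These are all finite. Order them by the transitive closure of $\lhd$. The $\lhd$-paths from $X$ whose values do not exceed that of $Y$ form a finitely branching tree with no infinite branch. So only finitely many classes lie between $X$ and $Y$. The set of high classes is therefore an increasing union of finite convex sets $S_0\subseteq S_1\subseteq\cdots$.

A linear extension of $S_n$ extends to one of $S_{n+1}$. Put on the left the new classes lying below some element of $S_n$, and put the others on the right, ordering each group by a linear extension. Convexity of $S_n$ ensures that the partial order is respected. In the limit, this maps the high classes to $\mathbb Z\cong\omega^*+\omega$.

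Placing the high classes above the low ones gives the required map to $L_{k+2}$. ∎

**Theorem 13.** *Over $\mathcal U$, emptiness and functionality are PSpace-complete, and computability coincides with continuity. Continuity and computability are undecidable, already for basic NRT.*

*Proof.* **Emptiness.** Let $A$ have $k$ registers. For each chain containing constants of $A$, let $(e,j,n)$ be the greatest of them, and run $M_e$ for $j+k+2$ steps. If it halts, the chain is known explicitly and we keep it. Otherwise, the part of the chain above $(e,j,n)$ contains a copy of $L_{k+2}$, and we replace this part by $L_{k+2}$. We also replace each chain without constants by $L_{k+2}$.

The resulting order $\mathcal U'$ embeds in $\mathcal U$ by a map fixing the constants, since infinitely many machines do not halt. Conversely, Lemma 12, applied independently to each replaced segment, turns an accepting run over $\mathcal U$ into one over $\mathcal U'$. So emptiness of $A$ is the same over both orders.

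The chains of $\mathcal U'$ containing constants split into polynomially many explicit pieces. Each piece is a point, a copy of $\omega$ or a copy of $\omega^*$, and every constant is one of the points. The other chains are copies of $L_{k+2}$, with $k+3$ pieces each. Describe an element by three natural numbers: its piece, its copy and its position in the piece. The set of valid descriptions and their order are defined by quantifier-free formulas of polynomial size over $(\mathbb N,<)$ with unary constants.

By Lemma 10, emptiness is in PSpace. It is PSpace-hard by [6]. Theorems 6 and 7 give the statements on functionality and on the coincidence of computability with continuity.

**Continuity.** Given $e$, define $f_e$ on two kinds of words, with labels $a$ and $b$:
$$
\begin{aligned}
(a,d_1)(a,d_2)\cdots&\ \mapsto\ a^\omega &&\text{if }(e,0,0)<d_1<d_2<\cdots,\\
(a,d_1)\cdots(a,d_m)(b,d_1')(b,d_2')\cdots&\ \mapsto\ b^\omega &&\text{if }(e,0,0)<d_1<\cdots<d_m<\cdots<d_2'<d_1',
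\end{aligned}
$$
where $m\ge1$. A basic NRT for $f_e$ is computable from $e$. It chooses the kind of its input non-deterministically, and stores the last datum read with each label.

If $M_e$ does not halt, then $C_e\cong L_\infty$, and there is an infinite decreasing sequence above each of its elements. Words of the first kind exist, and each of their prefixes extends to a word of the second kind. So $f_e$ is discontinuous.

If $M_e$ halts, every infinite increasing sequence in $C_e$ enters the final copy of $\omega$, which contains no infinite decreasing sequence. Every word of the first kind thus has a prefix with no extension of the second kind. Words of the second kind are identified by their first label $b$. So $f_e$ is locally constant.

Hence $f_e$ is continuous, or equivalently computable, if and only if $M_e$ halts. ∎

## References

1. M.-P. Béal, O. Carton. Determinization of transducers over infinite words: the general case. *Theory of Computing Systems* 37, 2004.
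2. M.-P. Béal, O. Carton, C. Prieur, J. Sakarovitch. Squaring transducers: an efficient procedure for deciding functionality and sequentiality. *Theoretical Computer Science* 292, 2003.
3. V. Dave, E. Filiot, S. N. Krishna, N. Lhote. Synthesis of computable regular functions of infinite words. *Logical Methods in Computer Science* 18(2), 2022.
4. S. Demri, M. Deters. Temporal logics on strings with prefix relation. *Journal of Logic and Computation* 26, 2016.
5. S. Demri, D. D'Souza. An automata-theoretic approach to constraint LTL. *Information and Computation* 205, 2007.
6. S. Demri, R. Lazić. LTL with the freeze quantifier and register automata. *ACM Transactions on Computational Logic* 10(3), 2009.
7. L. Exibard, E. Filiot, P.-A. Reynier. On computability of data word functions defined by transducers. *FoSSaCS*, 2020. arXiv:2002.08203.
8. L. Exibard, E. Filiot, N. Lhote, P.-A. Reynier. Computability of data-word transductions over different data domains. *Logical Methods in Computer Science* 18(3), 2022. arXiv:2101.07038.
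9. J. E. Goodman, J. Pach, C. K. Yap. Mountain climbing, ladder moving, and the ring-width of a polygon. *American Mathematical Monthly* 96, 1989.
10. A. Kartzow, T. Weidner. Model checking constraint LTL over trees. arXiv:1504.06105, 2015.
11. C. Prieur. How to decide continuity of rational functions on infinite words. *Theoretical Computer Science* 276, 2002.
12. J. V. Whittaker. A mountain-climbing problem. *Canadian Journal of Mathematics* 18, 1966.
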